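\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\G}{\mathsf{G}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Pa}{\mathsf{P}}
\newcommand{\Eu}{\mathsf{Eu}}
\newcommand{\prim}{\mathsf{prim}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem*{Ex}{Example}

\begin{document}

\title[A short proof of orientifold integrality]{A short proof of the integrality of orientifold Donaldson--Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Young's integrality theorem states that the cohomological Hall module of a $\sigma$-symmetric quiver needs only finitely many generators in each dimension vector. We prove this directly from the definition of the module by writing down a finite list of generators: the integrals over a flag variety of the square-free products of the weights of the representation space. The proof uses no shuffle formula, Nullstellensatz or moduli space, and applies to every quiver with involution and duality structure. For $\sigma$-symmetric quivers it also gives an explicit bound on the degrees of the generators.
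\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

Let $Q$ be a quiver with an involution $\sigma$ and a duality structure. Its self-dual representations of dimension vector $e$ form a vector space $R_e^{\sigma}$, on which a product $\G_e^{\sigma}$ of general linear, orthogonal and symplectic groups acts. Young \cite{Y} made
\[
\mathcal{M}_Q = \bigoplus_e H^{\bullet}_{\G_e^{\sigma}}(R_e^{\sigma})
\]
into a module over the cohomological Hall algebra $\mathcal{H}_Q$ of Kontsevich and Soibelman \cite{KS}. This is the cohomological Hall module (CoHM). Its space of generators is
\[
W_Q^{\prim} = \mathcal{M}_Q / (\mathcal{H}_{Q,+} \star \mathcal{M}_Q),
\]
where $\mathcal{H}_{Q,+}$ is the part of $\mathcal{H}_Q$ of non-zero dimension vector. When $Q$ is $\sigma$-symmetric, the signed graded dimension of $W^{\prim}_{Q,e}$ is the orientifold Donaldson--Thomas invariant $\Omega^{\sigma}_{Q,e}$. By construction this is a Laurent series in $q^{1/2}$. The integrality theorem \cite[Theorem 1 and Theorem 3.4]{Y} says that $W^{\prim}_{Q,e}$ is finite dimensional, so that $\Omega^{\sigma}_{Q,e}$ is a Laurent polynomial.

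Young's proof follows Efimov's proof for $\mathcal{H}_Q$ \cite{E}. It computes the action $\star$ as a sum of rational functions over signed shuffles, adds loops to $Q$ to clear denominators, and reduces by the Nullstellensatz to a case analysis of the common zeros of the shuffle kernels. Franzen and Young \cite[Theorem 4.1, Corollary 4.2]{FY} gave a second proof by identifying $W^{\prim}_{Q,e}$ with the Chow group of the moduli space of $\sigma$-stable representations. Integrality has since become part of more general decomposition theorems. Hennecart \cite{H} extended Efimov's algebraic method, with its rational kernels, to weakly symmetric representations of connected reductive groups. Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} treated a large class of stacks using mixed Hodge modules.

\subsection*{Main results}

We prove finite dimensionality by exhibiting a finite spanning set. Let $\T \subset \G_e^{\sigma}$ be a maximal torus and let $\omega_1, \dots, \omega_N \in H^2_{\T}$ be the weights of $R_e^{\sigma}$, listed with multiplicity. Let $\partial : H^{\bullet}_{\T} \rightarrow \mathcal{M}_{Q,e}$ be integration over the flag variety of $\G_e^{\sigma}$.

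\begin{thm}[Theorem \ref{thm:main}]
\label{thm:mainIntro}
For any quiver with involution and duality structure, $W^{\prim}_{Q,e}$ is spanned by the classes
\[
\partial \Big( \prod_{a \in A} \omega_a \Big), \qquad A \subset \{1, \dots, N\}.
\]
In particular, $W^{\prim}_{Q,e}$ is finite dimensional.
\end{thm}

The proof rests on a dichotomy. If the weights outside $A$ span $H^2_{\T}$, then a linear form times $\prod_{a \in A} \omega_a$ is a combination of products of the same kind. If they do not span, then some non-trivial cocharacter is orthogonal to all of them. This cocharacter defines an isotropic subspace, and that subspace shows that $\partial$ sends every multiple of $\prod_{a \in A} \omega_a$ into $\mathcal{H}_{Q,+} \star \mathcal{M}_Q$. The action $\star$ is never computed. Hence there are no denominators to clear, no zero locus to determine and no cases to distinguish among nodes and arrows.

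Both halves of the argument have precedents. The first is the easy, spanning half of the Dyn--Ron decomposition from the theory of box splines \cite{DR}, \cite[Theorem 3.8]{HR}; we include its proof. Reineke, Rhoades and Tewari \cite{RRT}, whose work is the closest to ours, applied that decomposition to Efimov's construction for ordinary symmetric quivers with a loop at each node. Transporting relations from a maximal torus to the group by the map $\partial$ is an idea of Ellingsrud and Str{\o}mme \cite{ES}, used for quiver moduli by Franzen \cite{F}. Our contribution is to combine the two into a proof which starts from the definition of $\star$. We take only definitions from \cite{Y}.

When $Q$ is $\sigma$-symmetric the non-zero weights come in opposite pairs. Keeping one weight from each pair gives the following refinement, in the grading of \cite{Y}.

\begin{thm}[Theorem \ref{thm:bound}]
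If $Q$ is $\sigma$-symmetric, then $W^{\prim}_{Q,e}$ is concentrated in the degrees $l$ with
\[
\dim \G_e^{\sigma} - \dim R_e^{\sigma} \leq l \leq - \dim \T - \dim (R_e^{\sigma})^{\T}.
\]
\end{thm}

This is an orientifold counterpart of the degree bound in \cite{E}. For comparison, the upper bound of \cite{H} for a connected group $\G$ is $\dim \G$.

\subsection*{Notation}

Cohomology is taken with rational coefficients. Groups and varieties are defined over $\mathbb{C}$ and may be disconnected. Tori and Borel subgroups are connected.

\section{Background material}

\subsection{Equivariant cohomology}

We use the following standard facts; see for example \cite{AF}. Let $\G$ be a linear algebraic group and write $H^{\bullet}_{\G} = H^{\bullet}(B\G)$.

\begin{enumerate}
\item A surjection of groups with unipotent kernel induces an isomorphism of these rings. For a torus $\T$, the space $H^2_{\T}$ is the character lattice tensored with $\mathbb{Q}$, and $H^{\bullet}_{\T}$ is its symmetric algebra.

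\item If $R$ is a representation of $\G$, then $H^{\bullet}_{\G}(R) = H^{\bullet}_{\G}$. Pushforward from a subrepresentation $R' \subset R$ is multiplication by the Euler class $\Eu(R/R')$. The restriction of this class to a torus is the product of the weights of $R/R'$.

\item If $\Pa \subset \G$ is a closed subgroup with $\G/\Pa$ projective, then integration along the fibre of $B\Pa \rightarrow B\G$ is a map
\[
\pi_{\Pa}^{\G} : H^{\bullet}_{\Pa} \rightarrow H_{\G}^{\bullet - 2 \dim \G/\Pa}.
\]
It is $H^{\bullet}_{\G}$-linear, and $\pi_{\Pa'}^{\G} = \pi_{\Pa}^{\G} \circ \pi_{\Pa'}^{\Pa}$ for two such subgroups $\Pa' \subset \Pa$.
\end{enumerate}

The next lemma is also classical. We give the argument because orthogonal groups are disconnected.

\begin{Lem}
\label{lem:flag}
Let $\G$ be reductive with maximal torus $\T$ and let $\B \supset \T$ be a Borel subgroup. The map $\pi_{\B}^{\G} : H^{\bullet}_{\T} = H^{\bullet}_{\B} \rightarrow H^{\bullet}_{\G}$ is surjective and, up to sign, independent of $\B$.
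\end{Lem}

\begin{proof}
By the Gauss--Bonnet theorem, $\pi_{\B}^{\G}$ sends $\Eu(\mathfrak{g}/\mathfrak{b})$ to the Euler characteristic of $\G/\B$, which is the number of Bruhat cells and so is non-zero. Surjectivity follows by $H^{\bullet}_{\G}$-linearity.

Let $\K \subset \G$ be a maximal compact subgroup containing the maximal compact subgroup $\T_c$ of $\T$. For every $\B \supset \T$ we have $\G/\B = \K/\T_c$, so $\pi_{\B}^{\G}$ is integration along the fibre of $B\T_c \rightarrow B\K$. The choice of $\B$ affects only the $\K$-invariant orientation of $\K/\T_c$. Such an orientation is determined by its value at one point.
\end{proof}

We fix one of these maps and denote it by $\partial$.

\subsection{Self-dual quiver representations}

The conventions are those of \cite[\S 1.4]{Y}. Let $Q$ be a finite quiver with nodes $Q_0$ and arrows $Q_1$. An involution $\sigma$ of $Q$ acts on both sets, takes each arrow $i \rightarrow j$ to an arrow $\sigma(j) \rightarrow \sigma(i)$, and fixes all arrows of the form $i \rightarrow \sigma(i)$. A duality structure consists of signs $s_i = s_{\sigma(i)}$ and $\tau_{\alpha}$ with $\tau_{\alpha} \tau_{\sigma(\alpha)} = s_i s_j$ for $\alpha : i \rightarrow j$.

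Let $e$ be a $\sigma$-invariant dimension vector, with $e_i$ even whenever $\sigma(i) = i$ and $s_i = -1$. Put $V = \bigoplus_{i} V_i$ with $V_i = \mathbb{C}^{e_i}$. Give $V$ a nondegenerate bilinear form which pairs $V_i$ only with $V_{\sigma(i)}$ and satisfies $\langle x, y \rangle = s_i \langle y, x \rangle$ for $x \in V_i$. Then $\G_e^{\sigma}$ is the reductive group of $Q_0$-graded isometries of $V$. It acts by conjugation on
\[
R_e^{\sigma} = \Big\{ r \in \bigoplus_{\alpha : i \rightarrow j} \Hom(V_i, V_j) \;\Big|\; \langle r_{\alpha} x, y \rangle = \tau_{\alpha} \langle x, r_{\sigma(\alpha)} y \rangle \text{ for all } \alpha, x, y \Big\}.
\]
From now on we fix $e$, write $\G = \G_e^{\sigma}$ and $R = R_e^{\sigma}$, and fix a maximal torus $\T \subset \G$.

\section{Cohomological Hall modules}

\subsection{Definition of the CoHM}

For a dimension vector $d$, let $R_d$ be the space of all representations of $Q$ on $\bigoplus_i \mathbb{C}^{d_i}$ and let $\mathsf{GL}_d = \prod_i \mathsf{GL}_{d_i}$. Up to degree shifts, which we ignore until Section \ref{sec:symm},
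\[
\mathcal{H}_{Q,d} = H^{\bullet}_{\mathsf{GL}_d}(R_d), \qquad \mathcal{M}_{Q,e} = H^{\bullet}_{\G}(R) = H^{\bullet}_{\G}.
\]

Let $U \subset V$ be a $Q_0$-graded isotropic subspace of dimension vector $d$, so that $U^{\perp}/U$ has dimension vector $e' = e - d - \sigma(d)$. Let $\Pa_U \subset \G$ and $R_U \subset R$ consist of the elements which map $U$ into itself. By Witt's theorem all such subspaces of dimension vector $d$ form one $\G$-orbit. Thus $\G/\Pa_U$ is projective, and the construction below depends only on $d$.

Passing to $U$ and $U^{\perp}/U$ gives a linear map $R_U \rightarrow R_d \times R_{e'}^{\sigma}$ and a surjection $\Pa_U \rightarrow \mathsf{GL}_d \times \G_{e'}^{\sigma}$ with unipotent kernel. The action $\star$ is defined in \cite[\S 3.1]{Y} as pullback along these maps followed by two pushforwards:
\[
\mathcal{H}_{Q,d} \otimes \mathcal{M}_{Q,e'} \xrightarrow{\sim} H^{\bullet}_{\Pa_U}(R_U) \rightarrow H^{\bullet}_{\Pa_U}(R) \rightarrow H^{\bullet}_{\G}(R).
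\]
Its image is therefore
\begin{equation}
\label{eq:image}
\mathcal{H}_{Q,d} \star \mathcal{M}_{Q,e'} = \pi_{\Pa_U}^{\G} \big( H^{\bullet}_{\Pa_U} \cdot \Eu(R/R_U) \big).
\end{equation}
Let $I \subset H^{\bullet}_{\G}$ be the sum of the subspaces \eqref{eq:image} over all $U \neq 0$. By definition, $W^{\prim}_{Q,e} = H^{\bullet}_{\G}/I$.

\subsection{Integrality}

Choose a basis $r_1, \dots, r_N$ of $R$ consisting of $\T$-eigenvectors, with weights $\omega_1, \dots, \omega_N$. For a subset $A \subset \{1, \dots, N\}$ and a cocharacter $\lambda$ of $\T$ put
\[
\omega_A = \prod_{a \in A} \omega_a, \qquad \kappa_{\lambda} = \prod_{a \,:\, \omega_a(\lambda) < 0} \omega_a.
\]
Let $J \subset H^{\bullet}_{\T}$ be the ideal generated by the $\kappa_{\lambda}$ with $\lambda \neq 0$.

\begin{Lem}
\label{lem:relations}
We have $\partial(J) \subset I$.
\end{Lem}

\begin{proof}
Let $\lambda \neq 0$ and let $U \subset V$ be the sum of the $\lambda$-weight spaces of positive weight. It is $Q_0$-graded and $\T$-stable. The bilinear form pairs weight $k$ only with weight $-k$, and $\lambda$ acts non-trivially on $V$. Hence $U$ is isotropic and non-zero. If $\omega_a(\lambda) \geq 0$, then $r_a$ does not lower $\lambda$-weights, so $r_a \in R_U$. It follows that $\Eu(R/R_U)$ divides $\kappa_{\lambda}$ in $H^{\bullet}_{\T}$.

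Since $\Pa_U$ is parabolic and contains $\T$, there is a Borel subgroup $\B$ of $\G$ with $\T \subset \B \subset \Pa_U$. For any $f \in H^{\bullet}_{\T}$, Lemma \ref{lem:flag} and equation \eqref{eq:image} give
\[
\partial \big( f \cdot \Eu(R/R_U) \big) = \pm \pi_{\Pa_U}^{\G} \big( \pi_{\B}^{\Pa_U}(f) \cdot \Eu(R/R_U) \big) \in I. \qedhere
\]
\end{proof}

Call $A$ \emph{slim} if the weights $\omega_a$ with $a \notin A$ span $H^2_{\T}$.

\begin{Thm}
\label{thm:main}
Let $Q$ be a quiver with involution and duality structure. The classes $\partial(\omega_A)$, with $A$ slim, span $W^{\prim}_{Q,e}$. In particular, $\dim W^{\prim}_{Q,e} \leq 2^N$.
\end{Thm}

\begin{proof}
If $A$ is not slim, then there is a cocharacter $\lambda \neq 0$ with $\omega_a(\lambda) = 0$ for all $a \notin A$. Then $\kappa_{\lambda}$ divides $\omega_A$, so $\omega_A \in J$. If $A$ is slim, then any $x \in H^2_{\T}$ can be written as $\sum_{a \notin A} c_a \omega_a$ with $c_a \in \mathbb{Q}$, so
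\[
x \cdot \omega_A = \sum_{a \notin A} c_a \, \omega_{A \cup \{a\}}.
\]
The span of all the $\omega_A$ in $H^{\bullet}_{\T}/J$ is thus stable under multiplication by $H^2_{\T}$. It contains $\omega_{\varnothing} = 1$, so it is the whole of $H^{\bullet}_{\T}/J$. By Lemmas \ref{lem:flag} and \ref{lem:relations}, $\partial$ maps $H^{\bullet}_{\T}/J$ onto $W^{\prim}_{Q,e}$.
\end{proof}

Restricted to $\sigma$-symmetric quivers, the finite dimensionality in Theorem \ref{thm:main} is the integrality theorem of \cite{Y}. The rest of the paper is not needed for it.

\subsection{Degrees in the $\sigma$-symmetric case}
\label{sec:symm}

For $k = 0,1$ let $Q_k^{\sigma} \subset Q_k$ be the set of fixed points of $\sigma$, and let $Q_k^+$ contain one element of each free orbit. The self-dual Euler form is
\begin{multline*}
\mathcal{E}(d) = \sum_{i \in Q_0^{\sigma}} \frac{d_i(d_i - s_i)}{2} + \sum_{i \in Q_0^+} d_{\sigma(i)} d_i \\
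- \sum_{(\alpha : \sigma(i) \rightarrow i) \in Q_1^{\sigma}} \frac{d_i(d_i + s_i \tau_{\alpha})}{2} - \sum_{(\alpha : i \rightarrow j) \in Q_1^+} d_{\sigma(i)} d_j.
\end{multline*}
In particular $\mathcal{E}(e) = \dim \G - \dim R$. The grading of $\mathcal{M}_{Q,e}$ places $H^k_{\G}$ in degree $l = k + \mathcal{E}(e)$, and
\[
\Omega^{\sigma}_{Q,e} = \sum_l \dim W^{\prim}_{Q,(e,l)} \, (-q^{1/2})^l.
\]
The quiver $Q$ is $\sigma$-symmetric if $\mathcal{E} \circ \sigma = \mathcal{E}$ and, for all nodes $i,j$, there are as many arrows $i \rightarrow j$ as $j \rightarrow i$.

\begin{Lem}
\label{lem:pairs}
If $Q$ is $\sigma$-symmetric, then opposite weights of $R$ have equal multiplicities.
\end{Lem}

\begin{proof}
Let $v_i$ be the $\T$-character of $V_i$, so that $v_i(t^{-1}) = v_{\sigma(i)}(t)$. An arrow $i \rightarrow j$ in $Q_1^+$ contributes a summand $\Hom(V_i, V_j)$ to $R$. A fixed arrow $\alpha : \sigma(i) \rightarrow i$ contributes the symmetric or exterior square of $V_i$, according as $s_i \tau_{\alpha}$ is $1$ or $-1$. Twice the character of $R$ is therefore
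\[
\sum_{(\alpha : i \rightarrow j) \in Q_1} v_i(t^{-1}) v_j(t) + \sum_{i \in Q_0} b_i \, v_i(t^2), \qquad b_i = s_i \sum_{\alpha : \sigma(i) \rightarrow i} \tau_{\alpha}.
\]
The first sum is invariant under $t \mapsto t^{-1}$ by the condition on arrows. Comparing linear terms in $\mathcal{E} \circ \sigma = \mathcal{E}$ gives $b_i = b_{\sigma(i)}$, so the second sum is invariant too.
\end{proof}

\begin{Thm}
\label{thm:bound}
If $Q$ is $\sigma$-symmetric and $W^{\prim}_{Q,(e,l)} \neq 0$, then
\[
\mathcal{E}(e) \leq l \leq - \dim \T - \dim R^{\T}.
\]
\end{Thm}

\begin{proof}
The lower bound holds on all of $\mathcal{M}_{Q,e}$. By Lemma \ref{lem:pairs} we can list the non-zero weights of $R$ as $\pm \beta_1, \dots, \pm \beta_p$, where $2p = \dim R - \dim R^{\T}$. Then
\[
\kappa_{\lambda} = \pm \prod_{a \,:\, \beta_a(\lambda) \neq 0} \beta_a.
\]
Hence $\kappa_{\lambda}$ divides $\beta_A = \prod_{a \in A} \beta_a$ whenever $\beta_a(\lambda) = 0$ for all $a \notin A$. This is the only property of the list $\omega_1, \dots, \omega_N$ used in the proof of Theorem \ref{thm:main}. So $W^{\prim}_{Q,e}$ is spanned by the classes $\partial(\beta_A)$, where $A \subset \{1, \dots, p\}$ is slim for the list $\beta_1, \dots, \beta_p$. Such a set has at most $p - \dim \T$ elements, and $\partial$ lowers cohomological degree by $\dim \G - \dim \T$. Therefore
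\[
l \leq 2(p - \dim \T) - (\dim \G - \dim \T) + \mathcal{E}(e) = - \dim \T - \dim R^{\T}. \qedhere
\]
\end{proof}

\section{Examples}

We compare the results with the calculations of \cite[\S 4.2.3]{Y} for the quiver $L_m$ with one node and $m$ loops. Take $\tau = -1$, so that $R = \mathfrak{g}^{\oplus m}$.

\begin{Ex}
Let $s = -1$ and $e = 2$. Then $\G = \mathsf{Sp}_2$, $H^{\bullet}_{\T} = \mathbb{Q}[z]$, $H^{\bullet}_{\G} = \mathbb{Q}[z^2]$ and $\beta_1 = \dots = \beta_m = 2z$. The slim products are $(2z)^k$ with $k < m$, and $\partial$ lowers polynomial degree by one. So $W^{\prim}_{L_m,2}$ is spanned by the $z^{2j}$ with $0 \leq j < \lfloor m/2 \rfloor$. The value of $\Omega^{\sigma}_{L_m,2}$ found in \cite{Y} shows that these classes are a basis.
\end{Ex}

\begin{Ex}
Let $m = 2$, $s = 1$ and $e = 2n+1$. Then $\G = \mathsf{O}_{2n+1}$ and Theorem \ref{thm:bound} gives $-n(2n+1) \leq l \leq -3n$. For $n = 1,2,3,4$, the highest powers of $q$ in the invariants computed in \cite{Y} are $q^{-3/2}$, $q^{-3}$, $q^{-9/2}$ and $q^{-6}$. The upper bound is thus attained in each of these cases.
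\end{Ex}

\end{document}
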